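# ON THE WEAK DISORDER REGIME OF RANDOM WALKS KILLED BY A RANDOM POTENTIAL

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost for a random walk to cross an i.i.d. nonnegative potential $V$ is described by a quenched and an annealed Lyapunov norm. In dimension $d\ge4$ these are known to coincide if a fixed positive mass is added to the potential and the disorder is small in terms of that mass. We remove the mass. The norms coincide in all directions as soon as $e^{-V}$ has mean bounded below and small variance. This covers small multiples of any finite potential, hard obstacles of low density, and the Green function of the weakly disordered Anderson model at the bottom of its spectrum. We also show that, with high probability, the point-to-hyperplane partition function is within a constant factor of its mean. The proof is a second moment argument in which, as for pinning models, the problem reduces to the intersection of two independent renewals.

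**1. Introduction.** A basic question about a disordered system is whether the typical value of a partition function decays at the same rate as its average. For pinning models with weak disorder there is a clear criterion. The annealed model is a renewal process, and disorder is irrelevant if the intersection of two independent copies of the renewal is terminating [1, 19]. Giacomin and Toninelli [7] developed this approach, based on interpolation and replica coupling, into a sharp comparison of quenched and annealed quantities up to the critical point.

We ask the same question for a walk on $\mathbb Z^d$ that survives each visit to a site $x$ with probability $e^{-V_x}$. The probability of reaching a distant point decays exponentially. Its typical and average rates are the quenched and annealed Lyapunov norms. They were introduced by Sznitman for Brownian motion among Poissonian obstacles [18], and constructed on the lattice by Zerner [20], Flury [5] and Mourrat [15]. The question of whether they coincide in high dimension at weak disorder goes back to [18].

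The known answers concern potentials $\lambda+\gamma V$ with a *mass* $\lambda>0$, or walks with a fixed nonzero drift. For $d\ge4$, Flury [6] and Zygouras [21] proved equality when $\gamma$ is small. Ioffe and Velenik [8, 10] weakened the assumptions on $V$ and proved diffusive behavior. In all these works the mass or the drift is fixed first, and the admissible $\gamma$ depends on it. In dimensions two and three, Zygouras [22] proved that the norms differ at positive mass.

The case $\lambda=0$ is the one in which only the environment kills the walk. It determines the critical drift for ballistic motion and the large deviations at small velocities. Here the two norms are known to agree to leading order as $\gamma\to0$ [12, 14], and the annealed model is well understood [9]. To our knowledge, their equality has remained open for every nondegenerate potential whose support contains $0$. Perturbing around a homogeneous ballistic walk is problematic, because the disorder itself now creates the exponential decay. Moreover, there are arbitrarily large regions with almost no killing.

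We prove equality for $d\ge4$ under a smallness condition that is uniform in the mass, down to $\lambda=0$. Two ingredients allow a second moment argument to work. First, the annealed Green function is governed by an exact renewal with *nonnegative* inter-arrival weights, for any potential. This comes from a path version of an argument of Kaluza [11]; compare also the regeneration scheme of [3]. Second, the parts of a trajectory before and after a given site can be decoupled at a cost that does not depend on the mass.

## 2. The killed walk and its annealed counterpart.

2.1. *The model.* Throughout, $d\ge4$. Let $S$ be the simple random walk on $\mathbb Z^d$, with law $\mathbf P_x$ and step distribution $D$. Its Green function satisfies $G_0(y)\le C\langle y\rangle^{2-d}$, where $\langle y\rangle=\max(1,|y|)$.

Let $(V_x)$ be i.i.d. with values in $[0,\infty]$ and law $\mathbb P$. Set

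$$\xi_x=e^{-V_x},\qquad \kappa=1-\mathbb E\xi_0,\qquad \sigma^2=\operatorname{Var}\xi_0 .$$

We assume $0<\kappa<1$. Note that $\sigma^2\le\kappa$. The Green function of the killed walk is

$$G(x,y)=\sum_{\gamma:x\to y}(2d)^{-|\gamma|}\prod_{i=0}^{|\gamma|}\xi_{\gamma_i},\tag{2.1}$$

where the sum is over nearest-neighbor paths. It is symmetric and at most $G_0(y-x)$.

Let $T(y)$ be the hitting time of $y$. For a unit vector $u\in\mathbb R^d$, let $T_t$ be the hitting time of $\{y:u\cdot y\ge t\}$, which is a.s. finite. The point-to-point and point-to-hyperplane partition functions are

$$Z(x,y)=\mathbf E_x\Big[\prod_{i<T(y)}\xi_{S_i};\,T(y)<\infty\Big],\qquad H_t(x)=\mathbf E_x\Big[\prod_{i<T_t}\xi_{S_i}\Big].\tag{2.2}$$

We have $G(x,y)\le G_0(0)Z(x,y)$. We write $\overline H(t)=\mathbb EH_t(0)$. This function is nonincreasing and equals $1$ for $t\le0$.

2.2. *Quenched and annealed exponents.* By the Markov property and the FKG inequality, $\mathbb EZ(0,\cdot)$ and $\overline H$ are supermultiplicative. Hence the limit

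$$\beta(x)=-\lim_{n\to\infty}\frac1n\log\mathbb EZ(0,nx)$$

exists, and $\mathbb EZ(0,x)\le e^{-\beta(x)}$. It extends to a norm on $\mathbb R^d$, the *annealed norm* [5]. If $u\cdot y\ge t$, then $Z(0,y)\le H_t(0)\le\sum_{u\cdot y'\ge t}Z(0,y')$. So the exponential decay rate of $\overline H$ is

$$m=m(u)=\min\{\beta(y):u\cdot y=1\},\qquad\text{and}\qquad \overline H(t)\le e^{-mt}\quad(t\in\mathbb R).\tag{2.3}$$

For the *quenched norm* $\alpha$ we use the following result of Mourrat [15], which extends [20]. Suppose that $\mathbb P(V_0<\infty)$ exceeds the site percolation threshold, and let $\mathcal C$ be the infinite cluster of sites with finite potential. Then there is a deterministic norm $\alpha$ such that $-n^{-1}\log Z(0,nx)\to\alpha(x)$ in probability on $\{0,nx\in\mathcal C\}$. Moreover, for each $u$,

$$-\lim_{t\to\infty}\frac1t\log H_t(0)=\min\{\alpha(y):u\cdot y=1\}\qquad\text{a.s. on }\{0\in\mathcal C\}.\tag{2.4}$$

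Markov's inequality gives $\alpha\ge\beta$.

2.3. *Harris criterion and renewal intersections.* The natural length scale, and an associated logarithm, are

$$\ell=\lceil\kappa^{-1/2}\rceil,\qquad b=1+\log\ell .$$

We have $1\le\kappa\ell^2\le4$, and therefore

$$\sigma^2b\le\sigma^2\log(6/\sigma).\tag{2.5}$$

Heuristically, a crossing path looks like a free walk below the scale $\ell$. Above it, the path looks like a directed one with $d-1$ transverse dimensions. For $d\ge4$, two independent copies should then meet at most of order $b$ times. The effective coupling between two replicas is $\sigma^2b$, and by (2.5) it is small however large $\ell$ is. Our main result confirms this picture.

**THEOREM 2.1.** *For every $d\ge4$ and $\theta\in(0,1)$ there is $\delta=\delta(d,\theta)>0$ such that*

$$\mathbb E[e^{-V_0}]\ge\theta\qquad\text{and}\qquad\operatorname{Var}(e^{-V_0})\le\delta\tag{2.6}$$

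*imply $\alpha=\beta$ on $\mathbb R^d$.*

No moment assumption is made on $V$. Since $\mathbb P(V_0=\infty)\le\sigma^2/\theta^2$, the percolation assumption above follows from (2.6) when $\delta$ is small.

2.4. *On the irrelevant disorder regime.* Theorem 2.1 comes from a finer estimate.

**THEOREM 2.2.** *Under (2.6) there is $C=C(d,\theta)$ such that, for every unit vector $u$ and every $t\ge0$,*

$$C^{-1}e^{-mt}\le\overline H(t)\le e^{-mt},\qquad \operatorname{Var}H_t(0)\le C\sigma^2\log(6/\sigma)\,\overline H(t)^2 .\tag{2.7}$$

Thus, for each $t$, the cost $-\log H_t(0)$ equals $mt+O(1)$ outside an event of probability $O(\sigma^2\log(6/\sigma))$.

We state two consequences. Let $\alpha_\lambda$ and $\beta_\lambda$ be the norms of the potential $\lambda+V$.

**COROLLARY 2.3.** *For every $\lambda_*<\infty$ there is $\kappa_0(d,\lambda_*)>0$ such that $\kappa\le\kappa_0$ implies $\alpha_\lambda=\beta_\lambda$ for all $\lambda\in[0,\lambda_*]$. In particular, $\alpha_0=\beta_0$ in the following cases:*

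1. *$V=\gamma W$, with $W$ any finite nonnegative i.i.d. field and $\gamma$ small;*
2. *$V\in\{0,\infty\}$, with $\mathbb P(V_0=\infty)$ small;*
3. *$V=\log(1+\gamma W)$, with $W$ as in case 1 and $\gamma$ small.*

In the third case, $G$ is the Green function at energy zero of the Anderson operator $I-D+\gamma W$. This energy is the bottom of the spectrum when $\operatorname{ess\,inf}W_0=0$.

Next, set

$$I^q(v)=\sup_{\lambda\ge0}\big(\alpha_\lambda(v)-\lambda\big),\qquad I^a(v)=\sup_{\lambda\ge0}\big(\beta_\lambda(v)-\lambda\big).$$

When $\operatorname{ess\,inf}V_0=0$, these are the quenched and annealed rate functions of $S_n/n$ conditioned on survival [20, 5, 15].

**COROLLARY 2.4.** *For every $\eta\in(0,1)$, if $\kappa$ is small enough in terms of $d$ and $\eta$, then $I^q=I^a$ on the whole set $\{|v|_1\le1-\eta\}$.*

REMARK 2.5. The critical drifts for ballistic motion form the unit sphere of the norm dual to $\alpha_0$, or to $\beta_0$ in the annealed case [5]. Corollary 2.3 therefore also shows that the quenched and annealed critical drifts coincide. We do not treat $d\le3$ or the Brownian model, and we do not prove a quenched central limit theorem.

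2.5. *Interpolation method and the two-replica overlap.* From now on, constants $c,C$ depend only on $d$ and $\theta$, and $\|\cdot\|_2$ is the norm of $L^2(\mathbb P)$.

We use the Efron–Stein inequality [4], which, like the Gaussian interpolation of [7], leads to a two-replica quantity.

**LEMMA 2.6.** *Let $\Lambda$ be finite and let $F$ be a bounded function of $(\xi_x)_{x\in\Lambda}$. Suppose that $F$ is Lipschitz in $\xi_x\in[0,1]$, with a constant $L_x$ that depends only on the other variables. Then $\operatorname{Var}F\le\sigma^2\sum_{x\in\Lambda}\mathbb EL_x^2$.*

PROOF. Enumerate $\Lambda=\{x_1,\dots,x_k\}$. Let $\xi^j$ agree with $\xi$ at $x_1,\dots,x_j$ and be an independent copy elsewhere. The two-replica average $\mathbb E[F(\xi)F(\xi^j)]$ interpolates between $(\mathbb EF)^2$ and $\mathbb EF^2$. Its $j$th increment is $\mathbb E[(F_j-F_{j-1})^2]$, where $F_j=\mathbb E[F\mid\xi_{x_1},\dots,\xi_{x_j}]$. By Jensen's inequality, this is at most the expected variance of $F$ with respect to $\xi_{x_j}$ alone. That is at most $\sigma^2\mathbb EL_{x_j}^2$. □

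Fix a unit vector $u$ and a level $t$. For $h=m'u$ with $0\le m'\le m$, define the tilted quantities

$$G_h(x,y)=e^{h\cdot(y-x)}G(x,y),\qquad Y(z)=e^{m(t-u\cdot z)}H_t(z).$$

By (2.3), $\mathbb EY(z)\le1$ for every $z$.

A superscript $\Lambda$ means that $\xi$ is replaced by $0$ outside the finite set $\Lambda$. A superscript $[x]$ means that $\xi_x$ is replaced by $1$. Set

$$B_\Lambda(h)=\sup_z\sum_y\mathbb E\big[G_h^\Lambda(z,y)^2\big],\qquad N_\Lambda=\sup_z\|Y^\Lambda(z)\|_2 .$$

Both are finite, and $B_\Lambda$ is continuous in $h$. The quantity $B_\Lambda$ measures the overlap of two replicas in the same environment.

The first of our two main estimates separates the past of a trajectory from its future. It involves the function $g(y)=\langle y\rangle^{2-d}e^{-c|y|/\ell}$, for a suitable $c>0$, which satisfies

$$\sum_yg(y)\le C\ell^2,\qquad\sum_yg(y)^2\le Cb.\tag{2.8}$$

**PROPOSITION 2.7.** *Assume (2.6) with $\delta$ small enough. Then*

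$$\|G(0,y)\|_2\le Cg(y),\tag{2.9}$$

$$\overline H(s+s')\le C\,\overline H(s)\overline H(s')\qquad(s,s'\ge0).\tag{2.10}$$

*Moreover, for every finite $\Lambda$, every $z$ and every $h$ as above,*

$$\sum_{x\in\Lambda}\sum_y\big\|G_h^{\Lambda,[x]}(z,x)\,G_h^{\Lambda,[x]}(x,y)\big\|_2^2\le C\big(b+B_\Lambda(h)\big)^2,\tag{2.11}$$

*and, for $h=mu$,*

$$\sum_{x\in\Lambda:\,u\cdot x<t}\big\|G_h^{\Lambda,[x]}(z,x)\,Y^{\Lambda,[x]}(x)\big\|_2^2\le C\big(b+B_\Lambda(h)\big)(1+N_\Lambda)^2 .\tag{2.12}$$

The second estimate is the terminating intersection property, uniformly up to the critical tilt.

**PROPOSITION 2.8.** *Assume (2.6) with $\delta$ small enough, and let $h=m'u$ with $0\le m'<m$. There is a terminating renewal sequence $\tau$ in $\mathbb Z^d$ whose renewal function $U_h$ satisfies $\mathbb EG_h(0,\cdot)\le U_h$. If $\tau'$ is an independent copy of $\tau$, then*

$$\mathbf E\sum_{n,n'}\mathbf 1_{\{\tau_n=\tau'_{n'}\}}=\sum_yU_h(y)^2\le Cb.\tag{2.13}$$

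These propositions are proved in Sections 5 and 6.

## 3. Interpolation procedure and proof of the main results.

3.1. *Proof of Theorem 2.2.* By (2.5), we can make $\sigma^2b$ as small as we wish through the choice of $\delta$.

*Step 1: the overlap.* Let $x\in\Lambda$. As a function of $\xi_x$, the quantity $G_h^\Lambda(z,y)$ is a power series with nonnegative coefficients. Its derivative on $[0,1]$ is therefore largest at $\xi_x=1$. There, the derivative counts paths with one marked visit to $x$, so it equals

$$G_h^{\Lambda,[x]}(z,x)\,G_h^{\Lambda,[x]}(x,y).$$

Apply Lemma 2.6 and (2.11) to the variances, and Proposition 2.8 to the means. For $0\le m'<m$ we obtain

$$B_\Lambda(m'u)\le C_1b+C_1\sigma^2\big(b+B_\Lambda(m'u)\big)^2 .\tag{3.1}$$

By (2.8) and (2.9), we may also assume that $B_\Lambda(0)\le C_1b$.

If $\sigma^2b\,(1+2C_1)^2<1$, then (3.1) excludes the value $B_\Lambda(m'u)=2C_1b$. We now use continuity in $m'$, as in the bootstrap of the lace expansion [16]. It gives

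$$B_\Lambda(mu)\le2C_1b\qquad\text{for every finite }\Lambda.\tag{3.2}$$

*Step 2: the variance.* Let $h=mu$. The function $Y^\Lambda(z)$ does not depend on $\xi_x$ when $u\cdot x\ge t$. For the other $x\in\Lambda$, the argument of Step 1 bounds its derivative in $\xi_x$ by $G_h^{\Lambda,[x]}(z,x)Y^{\Lambda,[x]}(x)$. Lemma 2.6, (2.12) and (3.2) yield

$$\operatorname{Var}Y^\Lambda(z)\le C_2\sigma^2b\,(1+N_\Lambda)^2 .\tag{3.3}$$

Suppose that $C_2\sigma^2b\le1/4$. Since $\mathbb EY^\Lambda(z)\le1$, we get $N_\Lambda\le1+\frac12(1+N_\Lambda)$, that is, $N_\Lambda\le3$. Insert this in (3.3) and let $\Lambda\uparrow\mathbb Z^d$. By bounded convergence,

$$\operatorname{Var}H_t(0)\le16\,C_2\,\sigma^2b\,e^{-2mt}.\tag{3.4}$$

*Step 3: the mean.* Iterating (2.10) gives $C\overline H(kt)\le(C\overline H(t))^k$. Taking $k$th roots and letting $k\to\infty$, we find $C\overline H(t)\ge e^{-mt}$. Together with (2.3), (2.5) and (3.4), this proves (2.7). □

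3.2. *Proof of Theorem 2.1.* Fix $u$. For $\delta$ small, (2.7) and Chebyshev's inequality give

$$\mathbb P\big(H_n(0)\ge e^{-mn}/(2C)\big)\ge1/2\qquad\text{for all }n\in\mathbb N.$$

So, with probability at least $1/2$, the event in this display occurs for infinitely many $n$. In that case $0\in\mathcal C$, and (2.4) implies

$$\min\{\alpha(y):u\cdot y=1\}\le m(u)=\min\{\beta(y):u\cdot y=1\}.$$

The reverse inequality holds because $\alpha\ge\beta$. As $u$ is arbitrary, $\alpha$ and $\beta$ have the same dual norm, so they are equal. □

## 4. Proof of the corollaries.

PROOF OF COROLLARY 2.3. Let $\kappa\le1/2$ and $\lambda\le\lambda_*$. The variable $e^{-\lambda}\xi_0$ has mean at least $\theta=e^{-\lambda_*}/2$ and variance at most $\kappa$. So Theorem 2.1 applies when $\kappa\le\delta(d,\theta)$. In cases 1 and 3, $\kappa\to0$ as $\gamma\to0$ by dominated convergence. In case 2, $\kappa=\mathbb P(V_0=\infty)$. □

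PROOF OF COROLLARY 2.4. Let $\kappa\le1/2$ and $|v|_1\le1-\eta$. Keeping a single shortest path gives $\beta_\lambda(v)\le|v|_1(\lambda+\log4d)$. Put $\lambda_*=1+\eta^{-1}\log4d$. Then

$$\beta_{\lambda_*}(v)-\lambda_*<0\le\beta_0(v).$$

The functions $\alpha_\lambda(v)-\lambda$ and $\beta_\lambda(v)-\lambda$ are concave in $\lambda$, by Hölder's inequality. For small $\kappa$ they agree on $[0,\lambda_*]$, by Corollary 2.3. Both are smaller at $\lambda_*$ than at $0$, so both suprema can be restricted to $[0,\lambda_*]$. □

## 5. On decoupling the past from the future.

We prove Proposition 2.7. Near most sites, excursions that return to their starting level admit a deterministic bound. Near the other sites we discard the potential in a slab, and the rarity of such sites pays for the loss.

We first need a constant that is fixed before the coarse graining. Since $\mathbb E\xi_0^j\ge(1-\kappa)^j$, we have $\overline H(\ell)\ge\mathbf E_0[(1-\kappa)^{T_\ell}]$. The Paley–Zygmund inequality and symmetry give $\mathbf P_0(T_\ell\le4d\ell^2)\ge c$, uniformly in $u$ and $\ell$. As $\kappa\ell^2\le4$ and $1-\kappa\ge\theta$, it follows that $\overline H(\ell)\ge e^{-A}$ for some $A=A(d,\theta)$. Supermultiplicativity and monotonicity then give

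$$m\le A/\ell,\qquad\overline H(s-r)\le e^{A(1+r/\ell)}\,\overline H(s)\qquad(s\in\mathbb R,\ r\ge0).\tag{5.1}$$

Set $A_1=1+A\sqrt d$, and fix $\varepsilon\in(0,1)$ such that

$$4d\sqrt{2\varepsilon}\le\tfrac14e^{-4A_1}.\tag{5.2}$$

We assume that $4\sigma^2\le\varepsilon$.

5.1. *Good blocks.* We use a coarse graining in the spirit of [17]. Partition $\mathbb Z^d$ into blocks $Q=\ell v+[0,\ell)^d$, $v\in\mathbb Z^d$. Let $\overline Q$ be the union of the $3^d$ blocks centered at $Q$. With $\zeta_y=1-\xi_y$, define

$$M_1(Q)=\sum_{y\in Q}\zeta_y,\qquad M_2(Q)=\sum_{y,z\in Q}\zeta_y\zeta_zG_0(y-z).$$

We have $\mathbb EM_2\le C(\kappa\ell^d+\kappa^2\ell^{d+2})\le C_0\kappa\ell^d$, with $C_0\ge1$. Call $Q$ *good* if

$$M_1(Q)\ge\kappa\ell^d/2\qquad\text{and}\qquad M_2(Q)\le C_0\kappa\ell^d/\varepsilon,$$

and *bad* otherwise. Different blocks are independent. By the inequalities of Chebyshev and Markov,

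$$\mathbb P(Q\text{ is bad})\le\frac{4\sigma^2}{\kappa^2\ell^d}+\varepsilon\le2\varepsilon.\tag{5.3}$$

Here we used $\kappa^2\ell^d\ge\ell^{d-4}\ge1$.

**LEMMA 5.1.** *There is $a=a(d,\theta)\in(0,1)$ such that a walk started anywhere in a good block $Q$ is killed before leaving $\overline Q$ with probability at least $a$. This holds whatever the potential outside $Q$.*

PROOF. Put $a_0=\varepsilon/(4C_0)$. Along the unkilled walk, mark each visit to $y\in Q$ independently with probability $a_0\zeta_y$. We can couple the marks with the killing so that every marked visit is lethal.

Let $G_{\overline Q}$ be the Green function of the free walk stopped on leaving $\overline Q$. It is standard that $G_{\overline Q}(x,y)\ge c\ell^{2-d}$ for $x,y\in Q$; see [13]. Decompose according to the last marked visit before the exit, and use a union bound for later marks. Starting from $x\in Q$, the probability of at least one mark is at least

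$$\sum_{y\in Q}G_{\overline Q}(x,y)\,a_0\zeta_y\Big(1-a_0\sum_{z\in Q}G_0(z-y)\zeta_z\Big)_+\ge c\ell^{2-d}\big(a_0M_1-a_0^2M_2\big).$$

For a good block, the right-hand side is at least $ca_0\kappa\ell^2/4\ge ca_0/4$. □

For $n\ge1$, consider the self-avoiding chains of $n$ adjacent blocks that start at the block of $x$. Let $\mathcal E_n(x)$ be the event that one of these chains contains at least $n/2$ bad blocks. Let $\mathcal E_0(x)$ be the sure event. By (5.2) and (5.3),

$$\mathbb P(\mathcal E_n(x))\le(2d)^n2^n(2\varepsilon)^{n/2}\le4^{-n}e^{-4A_1n}.\tag{5.4}$$

Let $\rho(x)$ be the largest $n$ for which $\mathcal E_n(x)$ occurs. It is a.s. finite. Set

$$r_n=\sqrt d\,(n+1)\ell,\qquad s_n=r_n+\ell+1 .$$

The event $\mathcal E_n(x)$ depends only on the sites at distance less than $r_n$ from $x$.

**LEMMA 5.2.** *On $\{\rho(x)=n\}$, we have $G^{[x]}(x,y)\le Ce^ng(y-x)$ for all $y$.*

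PROOF. Let $j>n$, and run the walk from $x$ until its $\ell^\infty$-distance from $x$ is at least $j\ell$. Erasing loops from the sequence of visited blocks leaves a self-avoiding chain of at least $j$ blocks. Since $\mathcal E_j(x)$ fails, the walk has visited at least $j/2-1$ good blocks that do not contain $x$.

Start a trial whenever the walk is in such a block $Q$ and no trial is running. End the trial when the walk leaves $\overline Q$. Each trial meets at most $3^d$ blocks, so at least $3^{-d}(j/2-1)-1$ trials are completed. By Lemma 5.1 and the strong Markov property, the walk survives with probability at most $Ce^{-c_1j}$, for some $c_1\in(0,1]$.

For $j\le n$ we use the bound $1\le e^{n-c_1j}$. Hence, for every $R\ge0$, the probability of surviving up to distance $R$ is at most $Ce^{n-c_1R/\ell}$. Take $R=|y-x|_\infty/2$. The rest of the path is bounded by the free Green function, which contributes at most $C\langle y-x\rangle^{2-d}$. □

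Summing over $n$ with (5.4) proves (2.9).

5.2. *Cutting a path.* Given $x$ and $n$, a superscript $+$ means that $\xi$ is replaced by $0$ outside the half-space $\{y:u\cdot(y-x)\ge r_n\}$. A superscript $-$ means the same for $\{y:u\cdot(y-x)\le-r_n\}$.

**LEMMA 5.3.** *There are deterministic sub-probability measures $p_n$, supported on $\{w:u\cdot w<s_n\}$, such that on $\{\rho(x)=n\}$*

$$G^{[x]}(x,y)\le Ce^n\sum_wp_n(w)\,G^+(x+w,y)\qquad\text{if }u\cdot(y-x)\ge s_n,\tag{5.5}$$

$$H_t^{[x]}(x)\le Ce^n\sum_wp_n(w)\,H_t^+(x+w)\qquad\text{if }t-u\cdot x\ge s_n.\tag{5.6}$$

*The same bounds hold with both sides restricted to a finite set $\Lambda\ni x$.*

PROOF. We use coordinates centered at $x$, and call $u\cdot y$ the level of $y$. Consider a path that contributes to either left-hand side. Let $v$ be its last site of level less than $r_n$. Let $w$ be the first subsequent site of level at least $r_n+\ell$. Then

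$$r_n-1\le u\cdot v<r_n,\qquad u\cdot w<s_n,$$

and after $v$ the path stays in the upper half-space.

The part of the path up to $v$ contributes at most $Ce^ng(v)$, by Lemma 5.2. The part from $w$ onwards contributes at most $G^+(w,y)$, or $H_t^+(w)$, respectively.

In the middle part we bound $\xi$ by $1$. This leaves the probability $q(v,w)$ that a free walk from $v$ enters the upper half-space at its first step, and stays there until it first reaches level $r_n+\ell$, at $w$. Optional stopping for the martingale $u\cdot S_i$ gives $\sum_wq(v,w)\le2/\ell$.

A layer of unit thickness contains at most $CR^{d-1}$ lattice points in any ball of radius $R\ge1$. So the sum of $g(v)$ over the layer $\{r_n-1\le u\cdot v<r_n\}$ is at most $C\ell$. Therefore $\sum_vg(v)q(v,\cdot)$, summed over this layer, has total mass at most $C$. Dividing by this constant defines $p_n$.

Restricting to $\Lambda$ only decreases the weights of the first two parts, which proves the last assertion. □

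5.3. *Proof of (2.11) and (2.12).* We omit the superscript $\Lambda$. Define

$$\begin{aligned}
\Phi_n^+(x,y)&=g(y-x)+\sum_wp_n(w)\,G_h^+(x+w,y),\\
\Phi_n^-(z,x)&=g(z-x)+\sum_wp_n(w)\,G_h^-(z,x-w),\\
\Psi_n(x)&=1+\sum_wp_n(w)\,Y^+(x+w).
\end{aligned}$$

By (5.1), $e^{ms_n}\le Ce^{A\sqrt d\,n}$. This bounds the tilt over any displacement whose level is at most $s_n$. We use Lemma 5.2 when $u\cdot(y-x)<s_n$, and (5.5) otherwise. On $\{\rho(x)=n\}$ this gives

$$G_h^{[x]}(x,y)\le Ce^{A_1n}\Phi_n^+(x,y).$$

The same argument in the direction $-u$, together with the symmetry of $G$, gives

$$G_h^{[x]}(z,x)\le Ce^{A_1n}\Phi_n^-(z,x).$$

Finally, we use $H_t\le1$ when $t-u\cdot x<s_n$, and (5.6) otherwise, to get

$$Y^{[x]}(x)\le Ce^{A_1n}\Psi_n(x).$$

Now $\Phi_n^-(z,x)$, $\mathcal E_n(x)$ and the pair $(\Phi_n^+(x,y),\Psi_n(x))$ depend on three disjoint sets of sites. They are therefore independent. Since $\{\rho(x)=n\}\subset\mathcal E_n(x)$, the triangle inequality and (5.4) yield

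$$\big\|G_h^{[x]}(z,x)G_h^{[x]}(x,y)\big\|_2\le C\sum_{n\ge0}2^{-n}\,\|\Phi_n^-(z,x)\|_2\,\|\Phi_n^+(x,y)\|_2,\tag{5.7}$$

$$\big\|G_h^{[x]}(z,x)Y^{[x]}(x)\big\|_2\le C\sum_{n\ge0}2^{-n}\,\|\Phi_n^-(z,x)\|_2\,\|\Psi_n(x)\|_2.\tag{5.8}$$

We have $G_h^\pm\le G_h$ and $Y^+\le Y$, and each $p_n$ has mass at most one. Minkowski's inequality and (2.8) then show that

$$\sum_x\|\Phi_n^-(z,x)\|_2^2\le C(b+B_\Lambda(h)),\qquad\sum_y\|\Phi_n^+(x,y)\|_2^2\le C(b+B_\Lambda(h)),$$

and that $\|\Psi_n(x)\|_2\le1+N_\Lambda$. Square (5.7) and (5.8), apply the Cauchy–Schwarz inequality in $n$, and sum over the sites. This gives (2.11) and (2.12). □

5.4. *Proof of (2.10).* Let

$$F_s(x)=\mathbf E_0\Big[\prod_{i<T_s}\xi_{S_i};\,S_{T_s}=x\Big].$$

This depends only on the sites with $u\cdot y<s$, and $\sum_xF_s(x)=H_s(0)$. The Markov property gives

$$H_{s+s'}(0)=\sum_xF_s(x)\,H_{s+s'}(x),$$

where only sites with $s\le u\cdot x<s+1$ contribute. We split each term according to the value $n$ of $\rho(x)$.

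Bounding $\xi$ by $1$ between the times $T_{s-r_n}$ and $T_s$, we get

$$F_s(x)\le\sum_vF_{s-r_n}(v)\,\mathbf P_v(S_{T_s}=x).$$

Set $\Xi_n(x)=1$ if $s'\le s_n+1$, and $\Xi_n(x)=\sum_wp_n(w)H_{s+s'}^+(x+w)$ otherwise. By (5.6), $H_{s+s'}(x)\le Ce^n\Xi_n(x)$ on $\{\rho(x)=n\}$. In both cases $\mathbb E\Xi_n(x)\le\overline H(s'-s_n-1)$.

Again, $F_{s-r_n}(v)$, $\mathcal E_n(x)$ and $\Xi_n(x)$ are independent. Summing first over $x$ and then over $v$, and using (5.4), we obtain

$$\overline H(s+s')\le C\sum_{n\ge0}e^n\,4^{-n}e^{-4A_1n}\,\overline H(s-r_n)\,\overline H(s'-s_n-1).$$

By (5.1), the last two factors have product at most $Ce^{2A\sqrt d\,n}\overline H(s)\overline H(s')$. The series converges, and the proof of Proposition 2.7 is complete. □

## 6. On the intersection of two independent annealed renewals.

6.1. *The renewal structure.* The following lemma requires no smallness of the disorder and may be of independent interest. Write $\overline G(y)=\mathbb EG(0,y)$ and

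$$U=\mathbf 1_{\{0\}}+D*\overline G .$$

Thus $U$ is the averaged Green function with the factor $\xi_{\gamma_0}$ omitted from (2.1). In particular, $\overline G\le U\le G_0$.

**LEMMA 6.1.** *There is a function $f\ge(1-\kappa)D$ on $\mathbb Z^d$ such that $U=\sum_{k\ge0}f^{*k}$.*

PROOF. Fix a path $\gamma$. Let $W_{i,n}=\mathbb E\prod_{k=i}^n\xi_{\gamma_k}$, with $W_{n+1,n}=1$. If $L$ is the number of visits to $\gamma_n$ during $[i,n-1]$, then

$$R_{i,n}:=\frac{W_{i,n}}{W_{i,n-1}}=\frac{\mathbb E\xi_0^{L+1}}{\mathbb E\xi_0^L}.$$

Moments are log-convex, so this ratio is nondecreasing in $L$. Hence $R_{0,n}\ge R_{i,n}$ for $0\le i\le n$.

Define weights $J(\gamma_0,\dots,\gamma_j)$ recursively by

$$W_{0,n}=\sum_{j=0}^nJ(\gamma_0,\dots,\gamma_j)\,W_{j+1,n}.\tag{6.1}$$

They are translation invariant, and $J(\gamma_0)=1-\kappa$. We show by induction, following Kaluza [11], that they are nonnegative. If this holds for all $j<n$, then

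$$W_{0,n}=R_{0,n}\sum_{j<n}J(\gamma_0,\dots,\gamma_j)\,W_{j+1,n-1}\ge\sum_{j<n}J(\gamma_0,\dots,\gamma_j)\,W_{j+1,n}.$$

Comparing with (6.1) gives $J(\gamma_0,\dots,\gamma_n)\ge0$.

Now set $\Pi(y)=\sum_{\gamma:0\to y}(2d)^{-|\gamma|}J(\gamma)$, so that $\Pi\ge(1-\kappa)\mathbf 1_{\{0\}}$. Iterating (6.1) writes $W_{0,n}$ as a sum, over all partitions of the path into consecutive pieces, of products of $J$. Summing over paths gives $\overline G=\sum_{k\ge0}\Pi*(D*\Pi)^{*k}$. The lemma follows with $f=D*\Pi$. □

6.2. *Proof of Proposition 2.8.* Put $f_h(y)=e^{h\cdot y}f(y)$ and $U_h(y)=e^{h\cdot y}U(y)$. Then $U_h=\sum_kf_h^{*k}$.

We have $\overline G(y)\le G_0(0)e^{-\beta(y)}$ and $h\cdot y\le(m'/m)\beta(y)$. Since $m'<m$, the function $U_h$ is summable, and so $f_h$ has total mass less than one. Let $\tau$ be the renewal sequence started at $0$ with the defective inter-arrival law $f_h$. Its renewal function is $U_h$, which gives the equality in (2.13).

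*Step 1: reduction to the free Green function.* In Fourier variables, $\widehat U_h=1/(1-\widehat f_h)$. By Lemma 6.1, pairing each unit step with its opposite,

$$\operatorname{Re}\big(1-\widehat f_h(k)\big)\ge\sum_yf_h(y)(1-\cos k\cdot y)\ge\theta\big(1-\widehat D(k)\big).$$

In particular $\operatorname{Re}\widehat U_h\ge0$, and

$$|\widehat U_h(k)|^2=\frac{\operatorname{Re}\widehat U_h(k)}{\operatorname{Re}(1-\widehat f_h(k))}\le\frac{\operatorname{Re}\widehat U_h(k)}{\theta\,(1-\widehat D(k))}.$$

The function $1/(1-\widehat D)$ is integrable, and its Fourier coefficients are $G_0$. Integrating over the torus therefore gives

$$\sum_yU_h(y)^2\le\theta^{-1}\sum_yU_h(y)\,G_0(y).\tag{6.2}$$

*Step 2: the time spent in a ball.* Recall from (5.1) that $|h|\ell\le A$. For $1\le r\le\ell$, the bound $U\le G_0$ gives

$$\sum_{|y|\le r}U_h(y)\le Cr^2.\tag{6.3}$$

Next, consider a slab $\{s\le u\cdot y<s+\ell\}$. Apply the Markov property of $\tau$ at its first visit to the slab. The expected number of visits is then at most

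$$\sum_{|u\cdot y|\le\ell}U_h(y)\le e^A\sum_yU(y)\le C\ell^2,$$

where we used (2.8) and (2.9). A ball of radius $r\ge\ell$ is covered by at most $4r/\ell$ such slabs. Hence

$$\sum_{|y|\le r}U_h(y)\le C\ell r\qquad(r\ge\ell).\tag{6.4}$$

*Step 3: conclusion.* Split the right-hand side of (6.2) into dyadic shells, and use (6.3) and (6.4). With $r$ ranging over the powers of two,

$$\sum_yU_h(y)^2\le C\sum_{r\le\ell}r^{4-d}+C\ell\sum_{r>\ell}r^{3-d}\le C(1+\log\ell).$$

The second series converges precisely because $d\ge4$. This proves (2.13). □
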